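\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tn}{\tilde n}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{An Exact Formula for Regularly Spaced Subsums of Integer Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a partition $\lambda_1\ge\lambda_2\ge\cdots$ of $n$, consider the subsum $\lambda_i+\lambda_{m+i}+\lambda_{2m+i}+\cdots$. Canfield, Savage and Wilf found its average to within $O(\log n)$. We find the average exactly, for all $n$, $m$ and $i$, by means of a convergent series of Rademacher type. The same formula gives the total number of parts, in all partitions of $n$, that lie in a given residue class. The proof combines the circle method with a mean square estimate for Kloosterman zeta functions.

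The series must be corrected by a bounded term, the coefficient of a theta series, when $24n-1$ is a square times a divisor of $m$. This never happens for $m\le22$. We evaluate the correction for $m=23$ and show that it is not zero.
\end{abstract}

\section{Introduction}
Let $\lambda:\ n=\lambda_1+\lambda_2+\cdots$ be a partition, with its parts in nonincreasing order, and for $1\le i\le m$ put
\[X_{m,i}(\lambda)=\lambda_i+\lambda_{m+i}+\lambda_{2m+i}+\cdots.\]
Write $\E$ for the average over the $p(n)$ partitions of $n$, and let $C=\pi\sqrt{2/3}$. Canfield, Savage and Wilf \cite{csw} proved that
\begin{equation}\label{eq:csw}
\E(X_{m,i})=\frac nm+b_{m,i}\sqrt n\log n+c_{m,i}\sqrt n+O(\log n),\qquad b_{m,i}=\frac{m+1-2i}{2Cm},
\end{equation}
with an explicit constant $c_{m,i}$. The problem is equivalent to counting parts in residue classes. The sharpest result on that question known to us is the asymptotic formula of Bringmann, Nazaroglu and van Ittersum \cite{bni}, which captures all of the exponentially growing terms. For $p(n)$ itself, Rademacher turned the corresponding asymptotic formula into an identity. We ask whether that can be done here.

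We need some notation. The imaginary unit is $\ii$, and $e(x)=e^{2\pi\ii x}$, $q=e(\tau)$, $\tn=n-1/24$. Let $f$ be a function on $\Z$ of period $m$, and write
\[f(u)=\sum_\alpha\hat f(\alpha)e(\alpha u),\qquad \beta_f=\frac12\sum_{u=1}^mf(u)\Big(\frac12-\frac um\Big),\]
where $\alpha$ runs through $0,1/m,\dots,(m-1)/m$. The function that belongs to $X_{m,i}$ is $f_{m,i}(u)=\lfloor(u+m-i)/m\rfloor-u/m$. For it,
\[\hat f(0)=\frac{m+1-2i}{2m},\quad \hat f(\alpha)=\frac{e(-i\alpha)}{m(1-e(-\alpha))}\ \ (\alpha\ne0),\quad
\beta_f=\frac{(m-1)(m-2)-6(i-1)(m-i)}{24m}.\]

Let $\omega_{h,k}=e^{\pi\ii s(h,k)}$, where $s(h,k)$ is the Dedekind sum. A starred sum runs over the reduced residues mod $k$, and $h\bar h\equiv1\pmod k$. Put
\[A_k(n,j)=\sideset{}{^*}\sum_h\omega_{h,k}\,e\Big(\frac{j\bar h-nh}k\Big),\qquad
S_k(t)=\sinh\Big(\frac Ck\sqrt{\tn(1-24t)}\Big)\quad\Big(0\le t\le\frac1{24}\Big).\]
With $\gamma$ denoting Euler's constant, $\psi=\Gamma'/\Gamma$, and $\{y\}$ the fractional part, put
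\[Q(x,y)=\begin{cases}\log(6/\pi^2)-\gamma-\psi(1-\{y\})&\text{if }x\in\Z,\\ -\log(1-e(x))&\text{otherwise.}\end{cases}\]
The terms of our series are
\begin{align}
T_k(n)=\sum_\alpha\frac{\hat f(\alpha)}{\pi\sqrt{2\tn k}}\Bigg\{&S_k(0)\sideset{}{^*}\sum_h\omega_{h,k}\,e\Big(\frac{-nh}k\Big)Q(k\alpha,\bar h\alpha)\nonumber\\
&+[k\alpha\in\Z]\,A_k(n,0)\int_0^{1/24}\frac{S_k(0)-S_k(t)}t\,dt\label{eq:T}\\
&+\sum_\mu\sum_\nu A_k\big(n,(\mu-k\alpha)\nu\big)\int_0^{1/24}\frac{S_k(t)\,dt}{t+\mu\nu+\ii0\sgn\nu}\Bigg\}.\nonumber
\end{align}
Here $[\,\cdot\,]$ is $1$ if the statement inside is true and $0$ otherwise. The symbol $\ii0$ means the limit of $\ii\eps$ as $\eps\to0^+$; it matters only when $m\ge24$. Throughout, $\mu$ runs over the nonzero elements of $k\alpha+\Z$ and $\nu$ over the nonzero integers. Both sums are taken symmetrically, with $\nu$ first.

One more term is needed. Let $\eta$ be Dedekind's function, and define
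\[L_f(\tau)=\sum_{u,v\ge1}f(u)q^{uv},\qquad F_f=\frac{L_f+\beta_f}\eta.\]
If $f$ is odd, then $L_f+\beta_f$ is one of Hecke's Eisenstein series of weight $1$ on $\Gamma_1(m)$. Let $\cM$ be the space of quotients $\vartheta=g/\eta$, with $g$ a modular form of weight $1$ on $\Gamma_1(m)$, that are holomorphic at all cusps. We use the inner product
\[\langle F,\vartheta\rangle=\lim_{Y\to\infty}\int_{\mathcal D_Y}F\,\overline\vartheta\,y^{1/2}\,\frac{dx\,dy}{y^2},\]
where $\mathcal D_Y$ is what remains of $\Gamma_1(m)\backslash\mathbb H$ after removing all $SL_2(\Z)$-images of the half plane $y>Y$. The limit exists even if $F$ has poles at the cusps, since these disappear on integrating first over $x$. With $f^-(u)=(f(u)-f(-u))/2$, define $\theta_f(n)$ by
\begin{equation}\label{eq:theta}
\sum_n\theta_f(n)q^{\tn}=\sum_\vartheta\langle F_{f^-},\vartheta\rangle\,\vartheta,
\end{equation}
summed over an orthonormal basis of $\cM$. In Section \ref{se:one} we prove the following.

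\begin{theorem}\label{th:one}
Let $1\le i\le m$ and $f=f_{m,i}$. For every $n\ge1$ the series below converges, and
\begin{equation}\label{eq:main}
\E(X_{m,i})=\frac nm-\beta_f+\frac1{p(n)}\Big(\sum_{k=1}^\infty T_k(n)+\theta_f(n)\Big).
\end{equation}
More generally, for every $f$ of period $m$,
\begin{equation}\label{eq:general}
\sum_{|\lambda|=n}\sum_jf(\lambda_j)=-\beta_f\,p(n)+\sum_{k=1}^\infty T_k(n)+\theta_f(n).
\end{equation}
The numbers $\theta_f(n)$ are bounded, and they vanish unless $24n-1=tr^2$ with $t\mid m$ and $r\in\Z$. There is a $\delta=\delta(m)>0$ such that for $N\ge\sqrt n$ and $\eps>0$,
\begin{equation}\label{eq:tail}
\sum_{k>N}T_k(n)\ll_{f,\eps}\min\big(n^\eps,\ n^2N^{-\delta}\big).
\end{equation}
\end{theorem}

If $24n-1=tr^2$, then $t\equiv23\pmod{24}$. So the correction $\theta_f$ is absent whenever $m$ has no divisor in that class, and in particular for $m\le22$. One would hope that it is always absent. Section \ref{se:two} shows that this fails at the first opportunity.

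\begin{theorem}\label{th:two}
Let $m=23$ and $f=f_{23,i}$. If $24n-1=23r^2$ with $r\ge1$, then
\[\theta_f(n)=\frac1{88}\Big(\frac{12}r\Big)\Big(3-\sum_{u=1}^{i-1}\Big(\frac u{23}\Big)\Big),\]
where the symbols are Kronecker's. For all other $n$, $\theta_f(n)=0$.
\end{theorem}

For example, when $m=23$ and $i=n=1$, the series alone misses the true value by $3/88$.

\section{The Generating Function and Its Transformation}
A column of height $u$ in a Ferrers diagram meets $u/m+f_{m,i}(u)$ rows whose index is congruent to $i$ mod $m$. Hence, by conjugation as in \cite{csw}, (\ref{eq:main}) follows from (\ref{eq:general}). Let $\cP(q)=\sum p(n)q^n=q^{1/24}/\eta(\tau)$. The total number of parts equal to $u$ is generated by $\cP(q)\sum_{v\ge1}q^{uv}$. So if $F_f=\sum_na_f(n)q^{\tn}$, then (\ref{eq:general}) says that
\begin{equation}\label{eq:goal}
a_f(n)=\sum_{k\ge1}T_k(n)+\theta_f(n).
\end{equation}
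A function of period $1$ or $2$ is even and has period $4$, so we may assume $m\ge3$. Everything is linear in $f$, and until further notice we take $f(u)=e(\alpha u)$. Implied constants may depend on $m$ and $\eps$.

Given coprime integers $k\ge1$ and $d$, choose $\sigma=\left(\begin{smallmatrix}h&*\\k&d\end{smallmatrix}\right)\in SL_2(\Z)$. For $\re w>0$ put
\begin{equation}\label{eq:coord}
x=-\frac dk,\qquad z=x+\ii w,\qquad\text{so that}\qquad\sigma z=\frac hk+\frac\ii{k^2w}.
\end{equation}
The transformation law of $\eta$ (see \cite{ra}) reads
\begin{equation}\label{eq:eta}
\frac{\eta(z)}{\eta(\sigma z)}=\omega_{h,k}\,e\Big(\frac{x-h/k}{24}\Big)(kw)^{-1/2}.
\end{equation}
To state the law for $L_f$, let $((y))=\{y\}-1/2$ for $y\notin\Z$ and $((y))=0$ for $y\in\Z$, and define
\begin{align}
R(x)&=\sum_\mu\frac{((\mu x+d\alpha))}\mu=\frac1{2\pi\ii}\sum_\mu\sum_\nu\frac{e(-\nu(\mu x+d\alpha))}{\mu\nu},\label{eq:R}\\
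K(w,\mu,\nu)&=\int_0^\infty e^{-2\pi wt}\Big(\frac1{t+\mu\nu+\ii0\sgn\nu}-\frac1{\mu\nu}\Big)dt.\nonumber
\end{align}

\begin{lemma}\label{le:trans}
We have $L_f(\sigma z)+\beta_f=\frac{kw}{2\pi}\Lambda(w,x)$, where
\[\Lambda(w,x)=Q(k\alpha,d\alpha)+[k\alpha\in\Z]\Big(\gamma+\log\frac{\pi w}{12}\Big)+\frac{\ii R(x)}w+\sum_{\mu,\nu}e(-\nu(\mu x+d\alpha))K(w,\mu,\nu).\]
Moreover $K(w,\mu,\nu)\ll|\mu\nu|^{-2}$, uniformly for $\re w\ge1/2$.
\end{lemma}

\noindent{\bf Proof.} Let $\Li_s$ be the polylogarithm and $\zeta(s,y)$ the Hurwitz function. Put $t=2\pi/(k^2w)$ and
\[D(s)=\sum_{u,v\ge1}\frac{e(\alpha u+huv/k)}{(uv)^s}=k^{-s}\sum_{b=1}^k\zeta(s,b/k)\Li_s(e(\alpha+hb/k)).\]
Then $L_f(\sigma z)=\frac1{2\pi\ii}\int_{(2)}\Gamma(s)D(s)t^{-s}ds$. Since $D$ grows polynomially in vertical strips, we may move the line to $\re s=-1/2$. We cross poles at $1$ and $0$.

We have $\zeta(s,y)=1/(s-1)-\psi(y)+O(s-1)$ and $\sum_b\Li_s(e(\alpha+hb/k))=k^{1-s}\Li_s(e(k\alpha))$. Also $\alpha+hb/k$ is an integer only if $k\alpha\in\Z$ and $b/k=1-\{d\alpha\}$. Thus near $s=1$,
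\[D(s)=\frac{k^{1-2s}\Li_s(e(k\alpha))}{s-1}-[k\alpha\in\Z]\frac{\psi(1-\{d\alpha\})}{k(s-1)}+O(1).\]
The residue at $1$ is therefore $kw/2\pi$ times $\log(w/2\pi)-\psi(1-\{d\alpha\})$ if $k\alpha\in\Z$, and $kw/2\pi$ times $-\log(1-e(k\alpha))$ otherwise. This gives the first two terms of $\Lambda$.

Next, $\zeta(0,y)=\frac12-y$ and $\Li_0(e(y))=-\frac12+\frac\ii2\cot\pi y$, where the cotangent is read as $0$ at its poles. The term $b=k$ contributes $-\frac12\Li_0(e(\alpha))=-\beta_f$ to $D(0)$. By the partial fraction expansion of the cotangent, the residue at $0$ is
\begin{equation}\label{eq:cot}
D(0)=-\beta_f-\frac\ii2\sum_{b=1}^{k-1}((b/k))\cot\pi(\alpha+hb/k)=-\beta_f+\frac{\ii k}{2\pi}R(x).
\end{equation}

For $\re s>1$, the formulas of Hurwitz and Lipschitz state that
\[\zeta(1-s,y)=\Gamma(s)\sum_{\nu\ne0}\frac{e(\nu y)}{(2\pi\ii\nu)^s}\quad(0<y\le1),\qquad
\Li_{1-s}(e(y))=\Gamma(s)\sum_{0\ne\xi\in y+\Z}(-2\pi\ii\xi)^{-s}.\]
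Insert them in $D(1-s)$ and put $\mu=k\xi$, so that $b\equiv d(\mu-k\alpha)\pmod k$. We get
\[D(1-s)=k^{2s-1}\Gamma(s)^2\sum_{\mu,\nu}e(-\nu(\mu x+d\alpha))(4\pi^2c)^{-s},\qquad c=\mu\nu+\ii0\sgn\nu.\]
The integral on $\re s=-1/2$ is consequently
\[\frac{kw}{2\pi}\sum_{\mu,\nu}e(-\nu(\mu x+d\alpha))\,\frac1{2\pi\ii}\int_{(3/2)}\frac{\pi c^{-s}}{\sin\pi s}\,\Gamma(s)(2\pi w)^{-s}ds.\]
The last factor equals $K(w,\mu,\nu)$, because $\int_0^\infty y^{-s}\big(\frac1{y+c}-\frac1c\big)dy=\pi c^{-s}/\sin\pi s$ for $1<\re s<2$.

Finally, rotate the ray of integration in $K$ through $\pi/4$, downward if $\im w\ge0$ and upward otherwise. On the new ray $\re(wt)\gg|wt|$ and $|t+\mu\nu|\gg|\mu\nu|$, so the integral is $O(|w\mu\nu|^{-2})$. The rotation produces at most one residue, of size $O(e^{-\pi|\mu\nu|})$. $\Box$

\medskip

We now regard $w$ and $x$ as independent variables. Then $\Lambda$ has period $m$ in $x$, and it depends on $\alpha,k,d$ only through $(k\alpha,d\alpha)$ mod $1$. In particular it depends on $(k,d)$ only through its class $\bv$ mod $m$. Define
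\begin{gather*}
\Omega_\bv(w,x)=\frac1{2\pi}w^{-3/2}e^{\pi w/12}\,\cP(e(x+\ii w))\,\Lambda(w,x),\\
\cE(k,w)=e^{2\pi\tn/(k^2w)},\qquad \epsilon(k,d)=\omega_{h,k}\,e(-nh/k).
\end{gather*}
By (\ref{eq:eta}) and Lemma \ref{le:trans}, the function $\Phi(\tau)=F_f(\tau)e(-\tn\tau)$ satisfies
\begin{equation}\label{eq:Phi}
\Phi(\sigma z)=\epsilon(k,d)\,k^{1/2}w^2\,\cE(k,w)\,\Omega_\bv(w,x).
\end{equation}
For $g$ of period $m$, put
\[B_{k,\bv}(g)=\frac1m\sum_{\substack{d\bmod mk,\ \gcd(d,k)=1\\(k,d)\equiv\bv\ (\mathrm{mod}\ m)}}\epsilon(k,d)\,g(-d/k).\]
Here $\bv$ is always a class that contains coprime pairs.

\begin{lemma}\label{le:ford}
For any $Y\ge1/2$, with $w=Y+\ii u$,
\[T_k(n)=k^{-3/2}\sum_\bv\int_{-\infty}^\infty\cE(k,w)\,B_{k,\bv}(\Omega_\bv(w,\cdot))\,du.\]
\end{lemma}

\noindent{\bf Proof.} We may replace $\cP$ by $1$, since the contribution of $\cP-1$ vanishes when the line is moved to $+\infty$. Extend $S_k(t)$ by zero for $t>1/24$. Expanding $\cE$ in a power series and using Hankel's formula gives
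\[\frac1{2\pi}\int_{-\infty}^\infty w^{-3/2}e^{\pi w/12}\,\cE(k,w)\,e^{-2\pi wt}\,du=\frac{kS_k(t)}{\pi\sqrt{2\tn}}\qquad(t\ge0).\]
Each term of $\Lambda$ is a superposition of the functions $e^{-2\pi wt}$. Indeed, $K$ is so by definition, and
\[\frac1w=2\pi\int_0^\infty e^{-2\pi wt}dt,\qquad\gamma+\log\frac{\pi w}{12}=\int_0^\infty\big([t\le1/24]-e^{-2\pi wt}\big)\frac{dt}t.\]
The double integrals converge absolutely, if for $K$ we replace $\ii0$ by $\ii\eps$ and let $\eps\to0$ afterwards. By (\ref{eq:R}), the contribution of $R$ cancels that of the terms $-1/(\mu\nu)$ in $K$. Since $-\nu(\mu x+d\alpha)=(\mu-k\alpha)\nu d/k$, summation over $d$ gives (\ref{eq:T}). $\Box$

\section{Proof of Theorem \ref{th:one}}\label{se:one}
Three further lemmas are needed, all about the sums $B_{k,\bv}$. We fix $\bv$ and often omit it. The letter $\ell$ runs over $m^{-1}\Z$, and $e_\ell(x)=e(\ell x)$. For $g=\sum\hat g(\ell)e_\ell$ let $\|g\|_s^2=\sum(1+|\ell|)^{2s}|\hat g(\ell)|^2$. Recall the standard inequalities
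\[\|gg'\|_1\ll\|g\|_1\|g'\|_1,\qquad\|gg'\|_s\ll\|g\|_{2/3}\|g'\|_s\quad(0\le s\le2/3).\]

Call $g$ \emph{admissible} if it is given as $g_1+g_2R$ with $\|g\|:=\|g_1\|_1+\|g_2\|_1<\infty$. The Fourier coefficients of $R$, and its values at the points $-d/k$, are both read from (\ref{eq:R}). The Fourier coefficients of the last sum in $\Lambda$ are $O(|\ell|^{-2+\eps})$. So $\Omega_\bv(w,\cdot)$ is admissible, and
\begin{equation}\label{eq:Omega}
\|\Omega_\bv(w,\cdot)\|\ll e^{\pi\re w/12}\,|w|^{-3/2}\log(2+|w|)\qquad(\re w\ge1/2).
\end{equation}

\begin{lemma}\label{le:approx}
Let $g$ be admissible. For each $M\ge2$ there is a trigonometric polynomial $g_M$, with frequencies $|\ell|\le2M^2$, such that
\begin{equation}\label{eq:approx}
\|g_M\|_{1/2}\ll\|g\|M^\eps,\quad\|g-g_M\|_{1/3}\ll\|g\|M^{-1/7},\quad B_k(g-g_M)\ll\|g\|\frac{k(kM)^\eps}M.
\end{equation}
Furthermore,
\begin{equation}\label{eq:weil}
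B_k(g)\ll\|g\|\,k^{1/2+\eps}\gcd(24n-1,k)^{1/2}.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Let $R_M$ be the part of the double series (\ref{eq:R}) with $|\mu|,|\nu|\le M$. Let $g_{j,M}$ be the Fourier series of $g_j$ cut off at $|\ell|\le M^2$. Put $g_M=g_{1,M}+g_{2,M}R_M$, so that
\[g-g_M=(g_1-g_{1,M})+(g_2-g_{2,M})R_M+g_2(R-R_M).\]
The Fourier coefficients of $R_M$ and $R-R_M$ are $O(|\ell|^{-1+\eps})$, and those of $R-R_M$ vanish for $|\ell|\le M/m$. Also $\|g_j-g_{j,M}\|_{2/3}\ll\|g\|M^{-2/3}$. The first two bounds in (\ref{eq:approx}) follow.

For the third, we have $|g_j-g_{j,M}|\ll\|g\|/M$ and $|R_M|\ll\log^2M$ pointwise. It remains to show that the sum of $|R-R_M|$ over the points $-d/k$ is $O(k(kM)^\eps/M)$. Let $\langle y\rangle$ be the distance from $y$ to $\Z$. If $k\nmid j$, then
\begin{equation}\label{eq:dist}
\sideset{}{^*}\sum_d\langle jd/k\rangle^{-1}\ll k\log2k.
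\end{equation}
Put $r=\mu-k\alpha$, so that $\mu x+d\alpha=-rd/k$. For $|\mu|\le M$, truncating the Fourier series of $((rd/k))$ causes no error if $k\mid r$, and an error $O(M^{-1}\langle rd/k\rangle^{-1})$ otherwise. For $|\mu|>M$, write $((b/k))=\sum_{j=1}^{k-1}c_je(jb/k)$, where $\sum|c_j|\ll\log2k$. Abel summation gives $\sum_{|\mu|>M}e(jrd/k)/\mu\ll M^{-1}\langle jd/k\rangle^{-1}$. Applying (\ref{eq:dist}) in both ranges proves (\ref{eq:approx}).

Detecting the condition on $d$ by additive characters mod $m$ shows that $|B_k(e_\ell)|\le\max_j|A_k(n,j)|$. In $A_k(n,j)$ we may let $h$ run over the reduced residues mod $24k$, at the cost of a bounded factor, and take $\bar h$ mod $24k$. By Petersson's formula for the eta multiplier (see \cite[Section 2.2]{aa2}), $\omega_{h,k}$ is then $e((h+\bar h)/24k)$ times a Jacobi symbol times a unimodular function of $h$ mod $24$. All characters mod $24$ are real. So $A_k(n,j)$ is a bounded linear combination of the sums
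\[\sum_{h\in(\Z/24k\Z)^\times}\chi(h)\,e\Big(\frac{(1-24n)h+(1+24j)\bar h}{24k}\Big),\]
with $\chi$ a real character. The classical Weil--Sali\'e bound for such sums (see \cite[Chapters 11, 12]{ik}) is $O(k^{1/2+\eps}\gcd(24n-1,k)^{1/2})$. Now take $M=2k$ in (\ref{eq:approx}). Since $\sum|\hat g_M(\ell)|\ll\|g\|k^\eps$ by Cauchy's inequality, (\ref{eq:weil}) follows. $\Box$

\medskip

The bound (\ref{eq:weil}) just fails to make $\sum k^{-3/2}B_k(g)$ converge, so we need cancellation in the sum over $k$. Because $R$ is rough, we need it for many frequencies $\ell$ at once.

We use the following facts from spectral theory \cite{ro,gs}. Let $\kappa=\pm1/2$, and consider the square integrable functions of weight $\kappa$, with a given unitary multiplier system, on a subgroup of finite index in $SL_2(\Z)$. On this space $\Delta_\kappa=y^2(\partial_x^2+\partial_y^2)-\ii\kappa y\partial_x$ has a self-adjoint realization, whose domain contains the smooth $U$ with $U,\Delta_\kappa U\in L^2$. The spectrum of $-\Delta_\kappa$ lies in $[3/16,\infty)$, and below $1/4$ it consists of finitely many eigenvalues of finite multiplicity. The eigenfunctions for $3/16$ are $y^{1/4}\vartheta$ if $\kappa=1/2$, and $y^{1/4}\overline\vartheta$ if $\kappa=-1/2$, where $\vartheta$ is a holomorphic modular form of weight $1/2$.

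\begin{lemma}\label{le:zeta}
There is a $\delta_0\in(0,1/4)$, depending only on $m$, such that
\[Z_\bv(s,\ell)=\sum_{k\ge1}k^{-2s}B_{k,\bv}(e_\ell)\]
continues to $\re s\ge3/4-\delta_0$ with at most a simple pole, at $s=3/4$. Denote the residue by $\rho_\bv(\ell)/2$. Then
\begin{equation}\label{eq:rho}
\rho_{-\bv}(\ell)=-\rho_\bv(\ell),\qquad\rho_\bv(\ell)=0\quad(\ell<1/24).
\end{equation}
For $L\ge1$, $3/4-\delta_0\le\re s\le2$ and $|s-3/4|\ge\delta_0$, we have
\begin{equation}\label{eq:msq}
\Big(\sum_{|\ell|\le L}|Z_\bv(s,\ell)|^2\Big)^{1/2}\ll n|s|^{1/2}L^{1/2+\delta_0},\qquad
\Big(\sum_{|\ell|\le L}|\rho_\bv(\ell)|^2\Big)^{1/2}\ll nL^{1/4}.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Let $r\in\{0,1\}$ and $\kappa=r-1/2$. For $\sigma\in SL_2(\Z)$ with bottom row $(c,d)$, put $J=(cz+d)^r\eta(z)/\eta(\sigma z)$ and $(\phi|\sigma)(z)=(|J|/J)\,\phi(\sigma z)$. This is a unitary action of weight $\kappa$. With $y=\im z$, the function $\phi_s=y^se(\tn z)$ is invariant under $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. For $\re s>1$ define
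\[U_\bv(s)=\sum_{\substack{(c,d)\equiv\bv\ (\mathrm{mod}\ m)\\ \gcd(c,d)=1}}\phi_s|\sigma .\]
Then $U=U_{(0,1)}$ is the Poincar\'e series on $\Gamma_1(m)$, and $U_\bv=U|\sigma$ for any $\sigma$ with bottom row in the class $\bv$.

\emph{Continuation.} For $3/2\le\re s\le3$, $U(s)$ is bounded uniformly in $z$, $s$ and $n$. Termwise differentiation gives
\[\big(-\Delta_\kappa-s(1-s)\big)U(s)=4\pi\tn\,(s-\kappa/2)\,U(s+1).\]
Choose $\delta_0$ so small that, for both values of $r$, the spectrum has no point in the interval $(3/16,\ s_0(1-s_0)]$, where $s_0=3/4-\delta_0$. The resolvent then continues $U(s)$, as an $L^2$-valued function, to $\re s\ge s_0$, with at most a simple pole at $3/4$. Its norm is the reciprocal of the distance from $s(1-s)$ to the spectrum, and $|\im s(1-s)|\gg|\im s|$. Hence
\begin{equation}\label{eq:Unorm}
\|U(s)\|_{L^2}\ll n
\end{equation}
in the region of (\ref{eq:msq}). By Cauchy's formula the same bound holds for the residue.

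Since $3/16-s(1-s)=(s-3/4)(s-1/4)$, the residue is $8\pi\tn(3/4-\kappa/2)$ times the projection of $U(7/4)$ on the eigenspace of $3/16$. We find this projection by unfolding. If $r=0$ it is zero, because $y^{1/4}\overline\vartheta$ has no positive frequencies. If $r=1$ the eigenspace is $y^{1/4}\cM$. Write $\vartheta=\sum a_\vartheta(n)q^{\tn}$. The inner product of $U(7/4)$ with $y^{1/4}\vartheta$ is $\overline{a_\vartheta(n)}/(4\pi\tn)$, so
\begin{equation}\label{eq:res}
\Res_{s=3/4}U(s)=\sum_\vartheta\overline{a_\vartheta(n)}\,y^{1/4}\vartheta\qquad(r=1),
\end{equation}
summed over an orthonormal basis of $\cM$.

\emph{Fourier coefficients.} Put $\xi=\ell-1/24$. Let $\xi^*=|\xi|$ if $\xi\ne0$, and $\xi^*=1$ if $\xi=0$. For a function $V$ that transforms like $U_\bv$, define
\[\hat V(\xi,y)=\frac1m\int_0^mV(u+\ii y)e(-\xi u)\,du,\qquad
\cL_\xi(V)=(\xi^*)^2\int_0^\infty\hat V(\xi,y)\,y^se^{-2\pi\xi^*y}\,dy.\]
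The box $[0,m]\times[Y,2Y]$ contains $O(1+1/Y)$ points of any orbit of $SL_2(\Z)$ \cite[Lemma 2.10]{iw}. By Parseval's identity and Cauchy's inequality,
\[\int_Y^{2Y}\Big(\sum_\xi|\hat V(\xi,y)|^2\Big)^{1/2}dy\ll Y(1+Y)^{1/2}\|V\|_{L^2}.\]
Minkowski's inequality and summation over dyadic $Y$ give, for $L\gg1$ and $s_0\le\re s\le2$,
\begin{equation}\label{eq:L}
\Big(\sum_{L\le\xi^*<2L}|\cL_\xi(V)|^2\Big)^{1/2}\ll L^{1-\re s}\|V\|_{L^2}.
\end{equation}

We now compute $\cL_\xi(U_\bv(s))$ for $\re s>1$. A term with $c=0$, if there is one, contributes $O(1)$, and only at $\xi=\tn$. Let $a=s+\kappa/2$ and $b=s-\kappa/2$. For $c=k>0$, (\ref{eq:coord}) and (\ref{eq:eta}) give
\[\phi_s|\sigma=\ii^{-r}\,\overline{\epsilon(k,d)}\,e(-x/24)\,k^{-2s}y^sw^{-a}\overline w^{\,-b}e^{-2\pi\tn/(k^2w)}.\]
Replacing $\sigma$ by $-\sigma$ multiplies this by $(-1)^r$. Put $b_k(\ell)=B_{k,\bv}(e_\ell)+(-1)^rB_{k,-\bv}(e_\ell)$. Grouping the values of $d$ mod $mk$, we find that the terms with $c\ne0$ contribute to $\hat U_\bv(\xi,y)$ the amount
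\begin{equation}\label{eq:four}
\ii^{-r}\sum_{k\ge1}k^{-2s}\,\overline{b_k(\ell)}\int_{-\infty}^\infty y^sw^{-a}\overline w^{\,-b}e^{-2\pi\tn/(k^2w)}e(-\xi u)\,du,\qquad w=y-\ii u.
\end{equation}

First replace $e^{-2\pi\tn/(k^2w)}$ by $1$. For $\xi\ge0$ the integral becomes
\[\frac{(2\pi)^{2s}y^se^{-2\pi\xi y}}{\Gamma(a)\Gamma(b)}\int_0^\infty(t+\xi)^{a-1}t^{b-1}e^{-4\pi ty}\,dt,\]
as one sees by writing $w^{-a}$ and $\overline w^{\,-b}$ as Gamma integrals. Integrating over $y$ and then over $t$, we find that this part contributes $\ii^{-r}G_\xi(s)\sum_kk^{-2s}\overline{b_k(\ell)}$ to $\cL_\xi$, where
\[G_\xi(s)=\frac{4^{-s}\Gamma(2s+1)}{4\pi\,\Gamma(a)\Gamma(b+2)}\quad(\xi>0),\qquad G_0(s)=\frac{4^{-s}\Gamma(2s-1)}{\pi\,\Gamma(a)\Gamma(b)}.\]
For $\xi<0$, interchange $a$ and $b$ in the first formula. In every case $1/G_\xi(s)$ is holomorphic for $s_0\le\re s\le2$, and it is $O(|s|^{1/2})$ there by Stirling's formula.

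The error made by this replacement in the integral of (\ref{eq:four}) is $O(ny^{1-\re s}\min(1,k^{-2}y^{-1}))$. For $L\le\xi^*<2L$, the integration over $y$ turns it into $O(n\min(1,L/k^2))$. Now $b_k(\ell)$ has period $k$ in $\ell$, and by Parseval's identity the sum of $|b_k(\ell)|^2$ over a period is $O(k^2)$. So the total error is holomorphic for $\re s\ge s_0$, and its $\ell^2$ norm over $L\le\xi^*<2L$ is
\begin{equation}\label{eq:rem}
\ll n\sum_{k\ge1}k^{-3/2+2\delta_0}\min(1,L/k^2)\big(k+\sqrt{kL}\big)\ll nL^{1/2+\delta_0}.
\end{equation}

We have shown that
\[\ii^{-r}G_\xi(s)\,\overline{\big(Z_\bv+(-1)^rZ_{-\bv}\big)(\bar s,\ell)}=\cL_\xi(U_\bv(s))+\text{(holomorphic terms obeying (\ref{eq:rem}))}.\]
Solve for $Z_\bv+(-1)^rZ_{-\bv}$ and average over $r=0,1$. This continues $Z_\bv$, and (\ref{eq:Unorm}), (\ref{eq:L}) and (\ref{eq:rem}) give the first bound in (\ref{eq:msq}). The second is (\ref{eq:L}) at $s=3/4$, applied to the residue of $U_\bv$. There is no pole for $r=0$, which gives $\rho_{-\bv}=-\rho_\bv$. For $r=1$, the residue of $U_\bv$ is $y^{1/4}$ times a holomorphic form, by (\ref{eq:res}). It therefore has no frequency $\xi<0$, which completes (\ref{eq:rho}). $\Box$

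\medskip

Define $\Theta_\bv(g)=\sum_\ell\rho_\bv(\ell)\hat g(\ell)$. By (\ref{eq:msq}) and a dyadic decomposition, $\Theta_\bv(g)\ll n\|g\|_{1/3}$. For admissible $g$ this is $O(n\|g\|)$.

\begin{lemma}\label{le:sum}
Let $\delta=\delta_0/5$. For admissible $g$ and $1\le X\le X'$,
\[\sum_{X<k\le X'}k^{-3/2}B_{k,\bv}(g)=\Theta_\bv(g)\log\frac{X'}X+O\big(n\|g\|X^{-\delta}\big).\]
\end{lemma}

\noindent{\bf Proof.} By dyadic subdivision we may assume $X'\le2X$, and we may take $\|g\|=1$. Let $\Delta=X^{-\delta_0/4}/4$. Choose a smooth function $V:(0,\infty)\to[0,1]$ that equals the indicator of $(1,X'/X]$ except within $\Delta$ of its endpoints, with $\int|V''|\ll\Delta^{-1}$. By (\ref{eq:weil}), replacing the sharp cutoff by $V(k/X)$ costs $O(n\Delta X^\eps)$. By (\ref{eq:approx}), replacing $g$ by $g_M$, with $M=2X^{3/4}$, costs $O(X^{-1/4+\eps})$. What remains is
\[\frac1{2\pi\ii}\int_{(2)}2\tilde V(2s-3/2)\,X^{2s-3/2}\sum_\ell\hat g_M(\ell)Z_\bv(s,\ell)\,ds,\qquad\tilde V(s)=\int_0^\infty V(v)v^{s-1}dv.\]
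Move the line to $\re s=3/4-\delta_0$. The residue is
\[\tilde V(0)\,\Theta_\bv(g_M)=\Theta_\bv(g)\log(X'/X)+O\big(n\Delta+nM^{-1/7}\big).\]
On the new line $\tilde V(2s-3/2)\ll\Delta^{-1}|s|^{-2}$. Cauchy's inequality on dyadic blocks, with (\ref{eq:approx}) and (\ref{eq:msq}), bounds the sum over $\ell$ by $O(n|s|^{1/2}M^{2\delta_0+\eps})$. So the new integral is $O(n\Delta^{-1}X^{-\delta_0/2+\eps})$. All of these errors are $O(nX^{-\delta})$. $\Box$

\medskip

By partial summation, for fixed $n$ and compactly supported $\phi\in C^1[1,\infty)$,
\begin{equation}\label{eq:ps}
\sum_k\frac{\phi(k)B_{k,\bv}(g)}{k^{3/2}}=\Theta_\bv(g)\int_1^\infty\phi(v)\frac{dv}v+O_n\Big(\|g\|\Big(|\phi(1)|+\int_1^\infty\frac{|\phi'(v)|}{v^\delta}\,dv\Big)\Big).
\end{equation}

\bigskip

\noindent{\bf Proof of Theorem \ref{th:one}.} Take $w=2+\ii u$ in Lemma \ref{le:ford}. For $v\ge\sqrt n$ we have $\cE(v,w)=1+O(n/v^2)$ and $\partial_v\cE(v,w)\ll n/v^3$. Lemma \ref{le:sum}, partial summation and (\ref{eq:Omega}) give
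\begin{equation}\label{eq:star}
\sum_{X<k\le X'}T_k(n)=\Theta^*\log\frac{X'}X+O(n^2X^{-\delta})\qquad(X'\ge X\ge\sqrt n),
\end{equation}
where $\Theta^*=\sum_\bv\int\Theta_\bv(\Omega_\bv(w,\cdot))\,du$. We will show that $\Theta^*=0$ and identify the sum of the series. For this purpose $n$ is fixed.

\emph{A smooth dissection.} Let $W$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $N\ge2$ put $\chi(y)=W(1/(N\sqrt y))$. Then $\chi'(y)=W_1(1/(N\sqrt y))/y$, where $W_1(v)=-vW'(v)/2$. Averaging Cauchy's formula over $y=\im\tau$ gives
\begin{equation}\label{eq:cauchy}
a_f(n)=\iint_{\Z\backslash\mathbb H}\Phi(\tau)\,\chi'(\im\tau)\,d^2\tau,
\end{equation}
where $d^2\tau$ is Euclidean area.

Let $\varphi_0(y)$ be smooth, zero for $y\le1/2$ and positive for $y>1/2$. Put
\[\varphi(z)=\varphi_0(\im z)\Big/\sum_\sigma\varphi_0(\im\sigma^{-1}z),\]
where the sum contains one $\sigma$ for each cusp $\sigma\infty\in\mathbb Q\cup\{\infty\}$. Then $\varphi$ is smooth and periodic, $\varphi=1$ for $\im z\ge2$, and $\sum_\sigma\varphi(\sigma^{-1}\tau)=1$. Insert this partition of unity in (\ref{eq:cauchy}). The cusp $\infty$ contributes nothing, because $\chi'(y)=0$ for $y>1/4$. At the cusp $h/k$ we use (\ref{eq:coord}) and (\ref{eq:Phi}), noting that
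\[\im\sigma z=\frac{\re w}{k^2|w|^2},\qquad d^2\tau=\frac{d^2w}{k^4|w|^4}.\]

Fix $Y\ge2$. The regions $\re w>Y$ are disjoint discs in the $\tau$-plane. The part of (\ref{eq:cauchy}) outside these discs is
\[\cA_N=\sum_\bv\iint_{1/2\le\re w\le Y}\frac{w^2}{|w|^2\re w}\sum_k\frac{\cE(k,w)}{k^{3/2}}\,W_1\Big(\frac{k|w|}{N\sqrt{\re w}}\Big)B_{k,\bv}\big(\varphi(\cdot+\ii w)\Omega_\bv(w,\cdot)\big)\,d^2w.\]
By Green's theorem, the integral over a disc equals the clockwise integral of $\Phi\chi\,d\tau$ around its boundary. There $w=Y+\ii u$, with $u$ increasing, and $d\tau=du/(k^2w^2)$. Comparing with Lemma \ref{le:ford}, we obtain the identity
\begin{equation}\label{eq:ident}
a_f(n)=\sum_kW\Big(\frac{k\sqrt Y}N\Big)T_k(n)+\cA_N+\cB_N,
\end{equation}
where, with $w=Y+\ii u$,
\[\cB_N=\sum_\bv\int_{-\infty}^\infty\sum_k\frac{\cE(k,w)}{k^{3/2}}\Big(W\Big(\frac{k|w|}{N\sqrt Y}\Big)-W\Big(\frac{k\sqrt Y}N\Big)\Big)B_{k,\bv}(\Omega_\bv(w,\cdot))\,du.\]

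\emph{Convergence.} Apply (\ref{eq:ps}) to the sums over $k$ in $\cA_N$ and $\cB_N$. The weights $\phi$ have bounded size and variation, and $\int|\phi|\,dv/v\ll\log(2+|w|)$, uniformly in $N$. By (\ref{eq:Omega}), the integrands are $O_{n,Y}(|w|^{-3/2}\log^2(2+|w|))$, which is integrable. For fixed $w$, the support of $\phi$ moves to infinity with $N$, and $\cE\to1$ on it. Also
\[\int_0^\infty W_1(v)\frac{dv}v=\frac12,\qquad\int_0^\infty\big(W(cv)-W(v)\big)\frac{dv}v=-\log c.\]
Dominated convergence now shows that, as $N\to\infty$,
\begin{align*}
\cA_N&\to\cA=\frac12\sum_\bv\iint_{1/2\le\re w\le Y}\frac{w^2}{|w|^2\re w}\,\Theta_\bv\big(\varphi(\cdot+\ii w)\Omega_\bv(w,\cdot)\big)\,d^2w,\\
\cB_N&\to\cB=-\sum_\bv\int_{-\infty}^\infty\log\frac{|w|}Y\ \Theta_\bv(\Omega_\bv(w,\cdot))\,du.
\end{align*}
Hence the weighted sum in (\ref{eq:ident}) stays bounded. By (\ref{eq:star}) it equals $\Theta^*\log N+O_{n,Y}(1)$, so $\Theta^*=0$. Thus $\sum T_k(n)$ converges, its tail is $O(n^2N^{-\delta})$, and
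\begin{equation}\label{eq:AB}
a_f(n)-\sum_{k\ge1}T_k(n)=\cA+\cB\qquad\text{for every }Y\ge2.
\end{equation}
For $k\ge\sqrt n$, Lemma \ref{le:ford} and (\ref{eq:weil}) give $T_k(n)\ll k^{-1+\eps}\gcd(24n-1,k)^{1/2}$. We use this for $k\le n^{2/\delta}$, and the tail estimate for larger $k$. This yields the bound $O(n^\eps)$ and completes (\ref{eq:tail}).

\emph{The correction.} By linearity, it is enough to evaluate $\cA+\cB$ for $f(u)=e(\alpha u)\pm e(-\alpha u)$. Changing the sign of $\alpha$ has the same effect on $\Omega_\bv$ as changing the sign of $\bv$. So for even $f$, the function $\Omega_\bv$ is replaced by $\Omega_\bv+\Omega_{-\bv}$. Since $\Theta_{-\bv}=-\Theta_\bv$, we get $\cA=\cB=0$, which proves (\ref{eq:goal}) in this case.

For odd $f$, the function $\Omega_\bv$ is replaced by $\Omega_\bv-\Omega_{-\bv}$. In this difference the logarithm and $R$ cancel, and
\[K(w,\mu,\nu)-K(w,-\mu,-\nu)=-2\pi\ii\,[\mu\nu<0]\,\sgn(\nu)\,e^{2\pi\mu\nu w}.\]
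So the difference has the form $w^{-3/2}\sum_{\ell\ge0}c_\ell\,e(\ell x)e^{-2\pi(\ell-1/24)w}$. By (\ref{eq:rho}), $\Theta_\bv$ annihilates the terms with $\ell<1/24$. The remaining terms have norm $O(|w|^{-3/2})$, uniformly for $\re w\ge2$. Therefore $\cB\ll_nY^{-1/2}$.

To evaluate $\cA$, use the action of Lemma \ref{le:zeta} with $r=1$, under which $y^{1/4}F_f$ is invariant on $\Gamma_1(m)$. Let $P_N$ be the Poincar\'e series on $\Gamma_1(m)$ formed from $y^{7/4}\chi'(y)e^{4\pi\tn y}e(\tn\tau)$. Recall that $\cA_N$ is the part of (\ref{eq:cauchy}) outside the discs. Unfolding and Mellin inversion give
\[\cA_N=\int_{\mathcal D_Y}y^{1/4}F_f\,\overline{P_N}\,\frac{dx\,dy}{y^2},\qquad P_N=\frac1{2\pi\ii}\int_{(2)}M_N(s)U(s)\,ds,\]
where $M_N(s)=\int_0^\infty y^{3/4-s}e^{4\pi\tn y}\chi'(y)\,dy$. As $N\to\infty$ we have $M_N(3/4)\to1$, while $M_N(s)\ll_nN^{-2\delta_0}|s|^{-2}$ on $\re s=3/4-\delta_0$. Moving the line there and using (\ref{eq:Unorm}), we see that $P_N$ tends in $L^2$ to the residue (\ref{eq:res}). Since $\mathcal D_Y$ is compact,
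\[\cA=\sum_\vartheta a_\vartheta(n)\int_{\mathcal D_Y}F_f\,\overline\vartheta\,y^{1/2}\,\frac{dx\,dy}{y^2}.\]
Letting $Y\to\infty$ in (\ref{eq:AB}) proves (\ref{eq:goal}) for odd $f$, and hence for all $f$.

Finally, if $\vartheta\in\cM$, then $\vartheta(24\tau)=\sum a_\vartheta(n)q^{24n-1}$ is a holomorphic form of weight $1/2$ on $\Gamma_1(576m)$. By the theorem of Serre and Stark \cite{ss}, every such form is a linear combination of series $\sum_r\chi(r)q^{tr^2}$, with $\chi$ a Dirichlet character and $t\mid144m$. So $\theta_f(n)$ is bounded, and it vanishes unless $24n-1=tr^2$ for such a $t$. In that case $t$ is prime to $6$, so $t\mid m$. $\Box$

\section{Proof of Theorem \ref{th:two}}\label{se:two}
Let $\chi(u)=(\frac u{23})$. The cusp forms of weight $1$ on $\Gamma_1(23)$ are the multiples of $g=\eta(\tau)\eta(23\tau)$, which has character $\chi$; see \cite{se}. Hence $\cM$ is spanned by
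\[\vartheta=\eta(23\tau)=\sum_{r\ge1}\Big(\frac{12}r\Big)q^{23r^2/24}.\]
Expand $f^-$ in odd Dirichlet characters mod $23$. The components other than $\chi$ give Eisenstein series with a different character, and so contribute nothing to $\langle F_{f^-},\vartheta\rangle$. Since $\sum_{u=1}^{22}u\chi(u)=-69$, the coefficient of $\chi$ is
\[\frac1{22}\sum_{u=1}^{22}\Big([u\ge i]-\frac u{23}\Big)\chi(u)=\frac1{22}\Big(3-\sum_{u<i}\chi(u)\Big).\]
It remains to prove that $\langle F_\chi,\vartheta\rangle/\langle\vartheta,\vartheta\rangle=1/4$.

We have $F_\chi=\phi\,\vartheta$, where
\[\phi=\frac{L_\chi+3/2}g=\frac32q^{-1}+\frac52+O(q)\]
is a modular function for $\Gamma_0(23)$ with no poles in $\mathbb H$. The numerator is half the sum of the three theta series of discriminant $-23$. Under $\tau\mapsto-1/(23\tau)$, both it and $g$ are multiplied by $-\ii\sqrt{23}\,\tau$, so $\phi$ is invariant.

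The ratio we want is the regularized mean of $\phi$ with respect to $|\eta(23\tau)|^2y^{-3/2}dx\,dy$. The involution turns this measure into a multiple of $|\eta(\tau)|^2y^{-3/2}dx\,dy$, which is invariant under $SL_2(\Z)$. The index of $\Gamma_0(23)$ is $24$. So our ratio is $1/24$ of the mean, over $SL_2(\Z)\backslash\mathbb H$, of the trace
\[\Psi(\tau)=\phi(\tau)+\sum_{j=0}^{22}\phi\Big(\frac{\tau+j}{23}\Big)=\frac32q^{-1}+60+O(q).\]

Let $\mathrm{spt}(n)$ be the total number of smallest parts in the partitions of $n$, and let $E_2=1-24q-\cdots$ be the usual Eisenstein series. By a theorem of Bringmann \cite{br}, in the form given in \cite[Section 3]{aa1}, the function
\[H=H^++\frac{\sqrt{3\ii}}{2\pi}\int_{-\overline\tau}^{\ii\infty}\frac{\eta(z)\,dz}{(\tau+z)^{3/2}},\qquad H^+=\sum_{n\ge1}\mathrm{spt}(n)q^{\tn}-\frac{E_2}{12\eta},\]
is such that $\eta H$ transforms with weight $2$ under $SL_2(\Z)$. Its derivative $\partial H/\partial\overline\tau$ is a nonzero multiple of $y^{-3/2}\overline\eta$.

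Apply Stokes' theorem to $\Psi\eta H\,d\tau$ on the fundamental domain cut off at height $Y$. Only the top edge contributes, and the contribution of $H-H^+$ tends to $0$ as $Y\to\infty$. So the regularized integral of $\Psi|\eta|^2y^{-3/2}$ is a fixed nonzero multiple of the constant term of $\Psi\eta H^+$. The same holds with $1$ in place of $\Psi$. Since
\[\eta H^+=-\frac1{12}\big(1-36q+O(q^2)\big),\]
the mean of $\Psi$ is $60-36\cdot\frac32=6$, and our ratio is $6/24=1/4$. $\Box$

\section{Notes and Bibliographic Remarks}
\subsection{Remarks on earlier work}
Asymptotic expansions of partition statistics to any order in $n^{-1/2}$ can be obtained from the general scheme of Grabner, Knopfmacher and Wagner \cite{gkw}. Beckwith and Mertens studied the number of parts in a residue class. In \cite{bm1} they used Eisenstein series of weight $1$, which correspond to our odd $f$, and in \cite{bm2} they treated a single class. Craig and Li \cite{cl} found the leading asymptotics of the moments of $X_{2,1}-X_{2,2}$.

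The closest work is \cite{bni}, which treats the nonmodular Eisenstein series by the circle method and Mordell-type integrals. We claim no novelty for the exponentially growing terms, those with $k\le\sqrt n$. What Theorem \ref{th:one} adds is the convergence of the full series, the identity itself with its correction term, and the bound (\ref{eq:tail}). We have not tracked the dependence of that bound on $m$, and we do not claim that it is optimal.

\subsection{Remarks on the lemmas}
Lemma \ref{le:trans} is a reciprocity formula of a classical kind. For the divisor function see Wigert \cite{wi} and Bettin and Conrey \cite{bc}. Principal value integrals like those in (\ref{eq:T}) occur in the work of Bringmann and Nazaroglu \cite{bn} on false theta functions, and in \cite{bcn}.

The proof of Lemma \ref{le:zeta} follows Selberg's method as developed by Goldfeld and Sarnak \cite{gs}, with the estimates carried out in mean square over $\ell$. Cancellation among Kloosterman sums was used earlier to prove exact formulas, by Bringmann and Ono \cite{bo} for a mock theta function and by Ahlgren and Andersen \cite{aa1} for $\mathrm{spt}(n)$. In those problems the principal part is finite, whereas here all frequencies $\ell$ occur. It is well known that in weight $1/2$ a principal part determines a form only up to theta series. The use of Stokes' theorem in Section \ref{se:two} is the pairing of Bruinier and Funke \cite{bf}.

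\subsection{Remarks on the first term}
For $k\le\sqrt n$, take $Y=\sqrt{24\tn}/k$ in Lemma \ref{le:ford} and estimate trivially. This gives $T_k(n)\ll n^{O(1)}e^{C\sqrt n/k}$. With (\ref{eq:tail}), it follows that
\[\E(X_{m,i})=\frac nm-\beta_f+\frac{T_1(n)}{p(n)}+O\big(n^{O(1)}e^{-C\sqrt n/2}\big).\]
For $k=1$ we have $R=0$ by (\ref{eq:cot}), and the double series in (\ref{eq:T}) is $O(S_1(0)/n)$. With $y=C\sqrt{\tn}$,
\[\int_0^{1/24}\frac{S_1(0)-S_1(t)}{t\,S_1(0)}\,dt=\gamma+\log\frac y2+\frac1{2y}+O(y^{-2}),\qquad
p(n)=\frac{e^y}{4\sqrt3\,\tn}\Big(1-\frac1y+O(y^{-2})\Big).\]
Therefore
\[\E(X_{m,i})=\frac nm+\Big(\sqrt n+\frac1C\Big)\big(b_{m,i}\log n+c_{m,i}\big)+\frac{b_{m,i}}C-\beta_f+O\Big(\frac{\log n}{\sqrt n}\Big),\]
where
\[c_{m,i}=\frac2C\Big(\hat f(0)\Big(\gamma+\log\frac2C\Big)-\sum_{\alpha\ne0}\hat f(\alpha)\log(1-e(\alpha))\Big).\]
This agrees with the constant found in \cite{csw}. Thus (\ref{eq:csw}) is the beginning of the expansion of the first term of our series.

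\end{document}
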